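\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Span}{span}
\newcommand{\Ls}{\operatorname{\overline{Lim}}}

\begin{document}

\title[Densities for quasilinear stochastic equations]{Existence of densities for quasilinear stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions to several classes of degenerate stochastic partial differential equations have absolutely continuous laws where the noise is non-degenerate. The noise is multiplicative and Lipschitz continuous.

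First, we treat entropy solutions to scalar conservation laws with $BV$ data and to the porous medium equation, in any dimension. At every positive time, the joint law of the values at almost every finite set of points has a density. For the porous medium equation the value zero is excluded on a null set of times.

Second, we treat inclusions in a Hilbert space whose drift is maximal monotone, without any differentiability, growth or coercivity condition. This covers the $p$-Laplace and $p$-Stokes systems, the total variation flow, obstacle problems and multivalued stochastic differential equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $(\beta_k)_{k\geq1}$ be independent Brownian motions. We are concerned with two types of equations. The first one is posed on the torus $\T^d=\R^d/\mathbb Z^d$ and reads
\begin{equation}\label{eq:pde}
\dd u+\Div f(u)\dd t=\Delta\Phi(u)\dd t+\sum_{k\geq1}g_k(x,u)\dd\beta_k,\qquad u(0)=u_0 .
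\end{equation}
It is a conservation law if $\Phi=0$, and the porous medium equation if $f=0$ and $\Phi(r)=|r|^{m-1}r$. The second one is the inclusion
\begin{equation}\label{eq:incl}
\dd X+AX\dd t\ni B_0(X)\dd t+\sum_{k\geq1}B_k(X)\dd\beta_k,\qquad X(0)=x,
\end{equation}
where $A$ is a maximal monotone operator on a separable Hilbert space $H$.

We ask whether $u(t,x)$, or a finite-dimensional observable of $X(t)$, has a probability density. Statistical descriptions of such systems are phrased in terms of these densities, see e.g.~\cite{EV00} for Burgers turbulence. For semilinear parabolic equations the answer is classical. For \eqref{eq:pde} and \eqref{eq:incl} three obstacles appear:
\begin{enumerate}
\item There is no mild formulation, and no Green's function to compare the Malliavin derivative with.
\item Solutions have shocks, free boundaries or facets. A perturbation may concentrate on them, and then it does not move the solution at a typical point.
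\item The drift is controlled only after integration in time, whereas the question concerns one fixed time.
\end{enumerate}
We first recall what is known, and then state our results.

\subsection{Existence}
Stochastic conservation laws are well posed in any dimension by the work of Debussche and Vovelle~\cite{DV10}; see also~\cite{CDK12}, and \cite{DHV16} for degenerate parabolic equations. The porous medium equation with non-linear noise was solved for all $m>1$ by Dareiotis, Gerencs\'er and Gess~\cite{DGG19}.

For \eqref{eq:incl} we refer to C\'epa~\cite{Cep98} in finite dimensions, to R\u{a}\c{s}canu~\cite{Ras96} in Hilbert spaces, and to~\cite{LR15} for the variational theory. We define the solution as the limit of the Yosida approximations. It agrees with the variational solution and with C\'epa's solution in their respective settings, see Proposition~\ref{prop:stab}.

\subsection{Densities}
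\subsubsection{Semilinear equations}
Bouleau and Hirsch~\cite{BH86} obtained densities for stochastic differential equations with Lipschitz coefficients. Their criterion and Malliavin's calculus have been applied to heat equations~\cite{PZ93,BP98}, to the viscous Burgers equation~\cite{ZN99} and to singular equations~\cite{Sch18}. Monotone reaction terms of polynomial growth are treated in~\cite{MNQ13,MQ22}. Reflection at zero is treated in~\cite{LNS89} for one-dimensional diffusions, and in~\cite{DP97,Tin98} for white-noise driven parabolic and elliptic equations. In all these partial differential equations the leading operator is linear.

\subsubsection{Rough coefficients}
Fournier and Printems~\cite{FP10} compare the solution with a Gaussian Euler step on a short interval $[t-h,t]$. Debussche and Romito~\cite{DR14} extended this idea to finite-dimensional projections of the Navier--Stokes equations, see also~\cite{Rom18}. The method needs the drift increment to be of order $h^{1/2+\delta}$. Such a bound is often available for smooth projections. It is not available for point values of \eqref{eq:pde}, nor for a general monotone drift.

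\subsubsection{Quasilinear equations}
Karlsen and Storr{\o}sten~\cite{KS17} prove that viscous approximations of conservation laws are Malliavin differentiable, and point out that this property seems hard to obtain for the entropy solution. For variational equations, formulas for logarithmic derivatives are derived in~\cite{MPM26} under differentiability and non-degeneracy hypotheses. We know of no result that gives densities for the point values of multi-dimensional conservation laws or of the porous medium equation, or for \eqref{eq:incl} with a general operator $A$.

\subsection{Main results}
A random vector $U$ is called \emph{absolutely continuous on an event} $\Gamma$ if $\Pb(\Gamma\cap\{U\in\mathcal N\})=0$ for every Lebesgue null set $\mathcal N$.

\subsubsection{Conservation laws and porous media}
We assume that $g=(g_k):\T^d\times\R\to\ell^2$ is Lipschitz continuous and that $u_0\in L^\infty(\T^d)$. We consider the following two cases.
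\begin{itemize}
\item[(C)] $\Phi=0$, $f\in C^2(\R;\R^d)$, $f''$ has polynomial growth, and $u_0\in BV(\T^d)$.
\item[(P)] $f=0$ and $\Phi(r)=|r|^{m-1}r$ with $m>1$.
\end{itemize}
Let $u$ be the entropy solution of~\cite{DV10} and~\cite{DGG19}, respectively. We take the version that is continuous from $(0,\infty)$ to $L^1(\Omega\times\T^d)$, see Lemma~\ref{lem:time}.

\begin{theorem}\label{thm:pde}
Let $l\in\mathbb N$. For $y\in(\T^d)^l$ put $U(t,y)=(u(t,y_i))_{i=1}^l$, and let $\mathcal S(t,y)$ be the event that the vectors $\big(g_k(y_i,u(t,y_i))\big)_{i=1}^l$, $k\geq1$, span $\R^l$.
\begin{enumerate}
\item[(a)] Assume \textup{(C)}. For every $t>0$ and almost every $y$, the vector $U(t,y)$ is absolutely continuous on $\mathcal S(t,y)$.
\item[(b)] Assume \textup{(P)}. For every $t>0$ and almost every $y$, the vector $U(t,y)$ is absolutely continuous on $\mathcal S(t,y)\cap\{u(t,y_i)\neq0\text{ for all }i\}$. For almost every $(t,y)$ it is absolutely continuous on $\mathcal S(t,y)$.
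\end{enumerate}
\end{theorem}

For example, let the inviscid Burgers equation be forced additively by a single Fourier mode. Then $u(t,x)$ has a density for every $t>0$ and almost every $x$. If all modes are forced, so do all multi-point laws. No convexity or genuine non-linearity of the flux is required.

\subsubsection{Monotone inclusions}
We assume that $B=(B_k)_{k\geq0}:H\to\ell^2(H)$ is Lipschitz continuous and that
\begin{equation}\label{eq:dense}
\mathcal D:=\Span\big(D(A)-D(A)\big)\quad\text{is dense in }H .
\end{equation}
If \eqref{eq:dense} fails, the solution is confined to a closed affine hyperplane.

\begin{theorem}\label{thm:mono}
Let $X$ solve \eqref{eq:incl} with $x\in\overline{D(A)}$. Suppose that $x\in D(A)$, or that $A$ is the subdifferential of a proper, convex, lower semicontinuous function, or that $\dim H<\infty$. Then the following holds for every $t>0$.
\begin{enumerate}
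\item[(a)] Let $\Xi\in C^1(H;\R^N)$ be Lipschitz continuous. Then $\Xi(X(t))$ is absolutely continuous on the event that the vectors $\Xi'(X(t))B_k(X(t))$, $k\geq1$, span $\R^N$.
\item[(b)] Let $H$ be a closed subspace of $L^2(\mathcal O;\R^N)$, where $\mathcal O$ is a bounded domain, and let $l\in\mathbb N$. For almost every $y\in\mathcal O^l$, the vector $(X(t,y_i))_{i=1}^l$ is absolutely continuous on the event that the vectors $\big(B_k(X(t))(y_i)\big)_{i=1}^l$, $k\geq1$, span $\R^{lN}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Both parts apply to the $p$-Laplace and $p$-Stokes systems for all $p\in(1,\infty)$, to the total variation flow and to parabolic obstacle problems. These are gradient flows in $L^2$ or in its solenoidal subspace. Part (a) applies to the fast diffusion and Stefan problems in $H^{-1}$. If $H=\R^N$, the law of $X(t)$ has a density on the set where $\sum_{k\geq1}B_k\otimes B_k$ is invertible, for every maximal monotone drift whose domain has interior points.

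We make no claim on the regularity of the densities, nor on directions that the noise reaches only through the drift.
\end{remark}

Both proofs perturb $\beta_k$ on $[t-h,t]$ and show that the response of the solution converges \emph{strongly} to the noise coefficient as $h\to0$. Weak convergence follows from Gaussian integration by parts and temporal regularity. It is upgraded by strict convexity. For \eqref{eq:incl} we use the Hilbert norm. For \eqref{eq:pde} the $L^1$-contraction does not prevent concentration, and we use an area-type functional instead. The passage from weak to strong convergence through such functionals goes back to Reshetnyak~\cite{Res68} and Visintin~\cite{Vis84}.

\subsection{Outline}
Section~\ref{sec:setup} contains the notation, a criterion for absolute continuity and the approximation schemes. Theorem~\ref{thm:pde} is proved in Section~\ref{sec:pde}, and Theorem~\ref{thm:mono} in Section~\ref{sec:mono}. Appendix~\ref{app} proves the convergence of the approximations to \eqref{eq:incl}.

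\section{Mathematical setup}\label{sec:setup}
We work on the canonical space $(\Omega,\F,\Pb)$ of $(\beta_k)_{k\geq1}$ with the completed natural filtration $(\F_r)$. In particular, $\F_t$ is generated by $\bigcup_{s<t}\F_s$. We set $\beta_0(r)=r$. The Wasserstein distances are denoted by $W_1$ and $W_2$. Constants $c,C>0$ may change from line to line, but do not depend on the parameters $h$, $n$, $\eps$ below.

\subsection{Shifts of the noise}
Fix $t>0$. For $h\in(0,t)$ and $k\geq1$ put
\[
\ell_h(r)=h^{-1}\big|[0,r]\cap[t-h,t]\big|,\qquad \Delta_h\beta_k=\beta_k(t)-\beta_k(t-h).
\]
Let $T_\eps:\Omega\to\Omega$ add $\eps\ell_h$ to $\beta_k$, and define
\[
D^\eps_{k,h}Z=\eps^{-1}(Z\circ T_\eps-Z).
\]
The shift does not change $\F_{t-h}$-measurable variables. If $Z$ is the strong solution of a stochastic equation, then $Z\circ T_\eps$ solves the same equation with $\beta_k+\eps\ell_h$ in place of $\beta_k$.

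The Cameron--Martin formula reads $\E[Z\circ T_\eps]=\E[Z\exp(\eps\Delta_h\beta_k/h-\eps^2/2h)]$. It gives
\begin{equation}\label{eq:ibp}
\lim_{\eps\to0}\E\big[D^\eps_{k,h}Z\big]=h^{-1}\E[Z\,\Delta_h\beta_k],\qquad Z\in L^2(\Omega).
\end{equation}
By the same formula and the density of bounded continuous functions,
\begin{equation}\label{eq:shift}
Z\circ T_\eps\to Z\ \text{ in }L^p(\Omega;E)\quad\text{ for }Z\in L^{2p}(\Omega;E)
\end{equation}
as $\eps\to0$, where $E$ is any separable Banach space. The index $n$ will always refer to a regularization of the equation, and we abbreviate
\[
\Ls:=\limsup_{h\to0}\ \limsup_{n\to\infty}\ \limsup_{\eps\to0}.
\]

\subsection{A criterion for absolute continuity}
Let $\gamma$ be the standard Gaussian measure on $\R^N$, and let $\mathbb B_L$ be the centred ball of radius $L$. For $R\in L^1_{\rm loc}(\R^N;\R^N)$ put
\[
\mathcal V(R)=\sum_{j=1}^N\liminf_{i\to\infty}\ i\int|R(z+e_j/i)-R(z)|\dd\gamma(z).
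\]

\begin{lemma}\label{lem:lusin}
For every $L>0$ and every Borel set $O\subset\R^N$,
\[
\gamma\{z\in\mathbb B_L:\ z+R(z)\in O\}\leq C_{N,L}\,\mathcal V(R)+2^N|O|.
\]
\end{lemma}
\begin{proof}
Assume $\mathcal V(R)<\infty$. Then $R\in BV(\mathbb B_{3L})$, with total variation at most $C_{N,L}\mathcal V(R)$. Let $\mathcal M$ be the maximal function of this variation measure. For $z,z'\in\mathbb B_L$ outside a null set we have
\[
|R(z)-R(z')|\leq c_N|z-z'|\big(\mathcal M(z)+\mathcal M(z')\big),
\]
see the proof of~\cite[Theorem~5.34]{AFP00}. The set $\{\mathcal M>1/(4c_N)\}$ has measure at most $C_{N,L}\mathcal V(R)$ by the weak type estimate. On the rest of $\mathbb B_L$ the map $R$ is $\frac12$-Lipschitz. Hence $\mathrm{id}+R$ is injective there and has a $2$-Lipschitz inverse. The claim follows, since $\gamma$ is dominated by Lebesgue measure.
\end{proof}

Let $Y$ be a Polish space with a finite Borel measure $\nu$. We write $\mathbf P=\Pb\otimes\nu$, and $\mathbf E$ for the corresponding integral.

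\begin{proposition}\label{prop:crit}
Let $U_n,G_k\in L^1(\mathbf P;\R^N)$, where the $G_k$ are $\F_t\otimes\mathcal B(Y)$-measurable and $U_n\to U$ in measure. Let $\Gamma\subset\Omega\times Y$ be measurable. Assume that for every $k\geq1$ and $\delta>0$ there are $s<t$ and $\Gamma'\in\F_s\otimes\mathcal B(Y)$ with
\begin{equation}\label{eq:crit}
\mathbf P(\Gamma\setminus\Gamma')\leq\delta,\qquad \Ls\ \mathbf E\big[1_{\Gamma'}|D^\eps_{k,h}U_n-G_k|\big]\leq\delta .
\end{equation}
Put $\Gamma^*=\Gamma\cap\{\Span_kG_k=\R^N\}$. Then
\begin{equation}\label{eq:null}
\mathbf P\big(\Gamma^*\cap\{(y,U)\in\mathcal N\}\big)=0\quad\text{for every }(\nu\otimes\dd z)\text{-null set }\mathcal N\subset Y\times\R^N .
\end{equation}
Consequently, for $\nu$-almost every $y$, the vector $U(\cdot,y)$ is absolutely continuous on the section $\Gamma^*_y$.
\end{proposition}
\begin{proof}
Fix distinct indices $k_1,\dots,k_N$ and $M>0$. Let $\Sigma$ be the matrix with columns $G_{k_j}$, and let $\Lambda$ be the set where $\Sigma$ is invertible with $\|\Sigma^{-1}\|<M$. Countably many sets $\Gamma\cap\Lambda$ cover $\Gamma^*$, so it suffices to consider one of them.

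Let $\Gamma'$ be the intersection of the sets given by \eqref{eq:crit} for $k_1,\dots,k_N$. For small $h$ it belongs to $\F_{t-h}\otimes\mathcal B(Y)$. Let $G^h_k$ and $\Sigma_h$ be the conditional expectations of $G_k$ and $\Sigma$ with respect to this $\sigma$-field. Define $\Lambda_h$ like $\Lambda$, with $\Sigma_h$ in place of $\Sigma$. By martingale convergence, $G_k^h\to G_k$ in $L^1$ and $\mathbf P(\Lambda\setminus\Lambda_h)\to0$ as $h\to0$.

Put $z_j=h^{-1/2}\Delta_h\beta_{k_j}$. Let $\tilde\omega$ be the path obtained by subtracting $\sqrt h\,z_j\ell_h$ from $\beta_{k_j}$, $j=1,\dots,N$. Then $z$ has law $\gamma$ and is independent of $\tilde\omega$. Moreover, $\Gamma'$ and $\Sigma_h$ depend only on $(\tilde\omega,y)$. For fixed $(\tilde\omega,y)\in\Gamma'\cap\Lambda_h$ set
\[
R(z)=h^{-1/2}\Sigma_h^{-1}U_n(\tilde\omega,z,y)-z .
\]
Then
\[
\eps^{-1}\big(R(z+\eps e_j)-R(z)\big)=\Sigma_h^{-1}\big(D^{\eps\sqrt h}_{k_j,h}U_n-G^h_{k_j}\big).
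\]
Let $O\supset\mathcal N$ be open. We apply Lemma~\ref{lem:lusin} to the set $h^{-1/2}\Sigma_h^{-1}O_y$ and integrate in $(\tilde\omega,y)$. With Fatou's lemma we obtain
\begin{align*}
\mathbf P\big(\Gamma'\cap\Lambda_h\cap\{(y,U_n)\in O\}\big)&\leq\nu(Y)\gamma(\mathbb B_L^c)+(2M)^Nh^{-N/2}(\nu\otimes\dd z)(O)\\
&\quad+C_{N,L}M\sum_j\limsup_{\eps\to0}\mathbf E\big[1_{\Gamma'}|D^\eps_{k_j,h}U_n-G^h_{k_j}|\big].
\end{align*}
Let $n\to\infty$, using that $O$ is open. Next let the measure of $O$ tend to zero, and then let $h\to0$. This gives
\[
\mathbf P\big(\Gamma\cap\Lambda\cap\{(y,U)\in\mathcal N\}\big)\leq\nu(Y)\gamma(\mathbb B_L^c)+N(1+C_{N,L}M)\delta .
\]
Sending $\delta\to0$ and then $L\to\infty$ proves \eqref{eq:null}. The last assertion follows from the uniqueness of disintegrations.
\end{proof}

\subsection{Parabolic regularization}\label{sec:reg}
Let $u_n$ solve \eqref{eq:pde} with $\Phi_n$ in place of $\Phi$ and with a mollification of $u_0$ as initial value. In case (C) we take $\Phi_n(r)=r/n$. In case (P) we take $\Phi_n(0)=0$ and $\Phi_n'=m\chi_n^{m-1}$, where $\chi_n$ is the even function $\max\{1/n,\min\{|r|,n\}\}$ with its corners smoothly rounded off. For fixed $n$, the function $\Phi_n'$ lies between two positive constants and $\Phi_n''$ is bounded.

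We use the following known facts, valid for all $T<\infty$ and $p\in[2,\infty)$. See~\cite{GR00} and~\cite[Section~4]{DV10} for (C), and~\cite[Theorems~2.1 and~2.2]{DGG19} for (P). The moment bounds follow from It\^o's formula.
\begin{itemize}
\item[(F1)] The solution $u_n$ is unique and belongs to $L^p(\Omega;C([0,T];L^2)\cap L^2(0,T;H^1))$. Uniformly in $n$,
\[
\sup_{r\leq T}\E\|u_n(r)\|_{L^p}^p+\E\int_0^T\!\!\int_{\T^d}|u_n|^{p-2}\Phi_n'(u_n)|\nabla u_n|^2\leq C .
\]
\item[(F2)] The regularized equation defines a time-homogeneous Markov process. For any two of its solutions $v,v'$, the function $r\mapsto\E\|v(r)-v'(r)\|_{L^1}$ is non-increasing.
\item[(F3)] $u_n\to u$ in $L^1(\Omega\times(0,T)\times\T^d)$. In case (P), we also have $|u|^{(m-1)/2}u\in L^2(\Omega\times(0,T);H^1)$.
\end{itemize}
For processes in $L^2(0,T;H^1)$ with drift in $L^2(0,T;H^{-1})$ we use It\^o's formula for integrals of $C^2$ functions with bounded first and second derivatives. It is obtained by spatial mollification, cf.~\cite[Appendix~A]{DHV16}. We usually write $g_k(u)$ for $g_k(x,u)$.

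\subsection{Maximal monotone operators}
We write $J_\lambda=(I+\lambda A)^{-1}$ for the resolvent and $(I-J_\lambda)/\lambda$ for the Yosida approximation; see~\cite{Bre73} for their properties. Maximal monotone operators $A_n$ \emph{converge} to $A$ if every point of the graph of $A$ is a limit of points in the graphs of $A_n$. Equivalently, $(I+A_n)^{-1}\to(I+A)^{-1}$ pointwise. The Yosida approximations converge to $A$ as $\lambda\to0$.

We call a subspace $F\neq\{0\}$ \emph{admissible} if $F=\Span\{a^i-a^0\}$ for finitely many affinely independent points $a^i\in D(A)$. Every finite-dimensional subspace of $\mathcal D$ lies in an admissible one. We denote by $P_F$ the orthogonal projection onto $F$.

\begin{lemma}\label{lem:simplex}
Let $A_n:H\to H$ be Lipschitz continuous monotone maps that converge to $A$, and let $F$ be admissible. There are orthogonal projections $P_n\to P_F$ and points $\bar a_n\to\bar a$ such that, for large $n$,
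\begin{equation}\label{eq:simplex}
c\,|P_nA_ny|\leq\langle A_ny,y-\bar a_n\rangle+C(1+|y|),\qquad y\in H .
\end{equation}
For the Yosida approximations one may take $P_n=P_F$ and $\bar a_n=\bar a$.
\end{lemma}
\begin{proof}
Choose $a_n^i\to a^i$ such that $A_na_n^i$ is bounded. For the Yosida approximations take $a_n^i=a^i$. Let $\bar a_n$ be the barycentre of the $a_n^i$, and let $P_n$ project onto $\Span\{a_n^i-a_n^0\}$. By monotonicity $\langle A_ny,y-a_n^i\rangle\geq-C(1+|y|)$. Thus the right-hand side of \eqref{eq:simplex} bounds $\langle A_ny,a_n^i-\bar a_n\rangle$ for each $i$. For large $n$, the convex hull of the points $a_n^i-\bar a_n$ contains a centred ball of fixed radius $c$ in the range of $P_n$.
\end{proof}

\begin{proposition}\label{prop:stab}
Let $A$ satisfy \eqref{eq:dense} and let $A_n$ be as in Lemma~\ref{lem:simplex}. Let $x_n\to x\in\overline{D(A)}$, and let $B^n\to B$ pointwise with bounded Lipschitz constants. Then the solutions $X_n$ of \eqref{eq:incl} with data $(A_n,B^n,x_n)$ converge in $L^2(\Omega;C([0,T];H))$ for every $T$. The limit $X$ takes values in $\overline{D(A)}$ and depends only on $(A,B,x)$. It coincides with the variational solution and with C\'epa's solution in their respective settings.
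\end{proposition}

We call $X$ the solution to \eqref{eq:incl}. It inherits the time-homogeneous Markov property from the Yosida approximations, as well as the estimate
\begin{equation}\label{eq:lip}
\E|X^x(r)-X^{x'}(r)|^2\leq e^{Cr}|x-x'|^2 .
\end{equation}

\section{Densities for conservation laws and porous media}\label{sec:pde}
In this section $\mathcal R=\R$ in case (C) and $\mathcal R=\R\setminus\{0\}$ in case (P). We write $\mathbf E=\E\int_{\T^d}\cdot\dd x$ and $\mathbf P=\Pb\otimes\dd x$.

\subsection{Temporal regularity}
We need estimates on short intervals that end at a prescribed time. They come from the fact that the laws cannot become less regular in time.

\begin{lemma}\label{lem:time}
For every $p<\infty$, the sequence $u_n$ converges in $L^p(\Omega\times\T^d)$ locally uniformly on $(0,\infty)$. In particular, $u$ has a version that is continuous on $(0,\infty)$ with values in this space.
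\end{lemma}
\begin{proof}
Let $\mu^n_r$ be the law of $u_n(r)$ on $L^1(\T^d)$. By (F2), the function $r\mapsto W_1(\mu^n_{r+h},\mu^n_r)$ is non-increasing. For $r\geq r_0>0$ we therefore have
\[
W_1(\mu^n_{r+h},\mu^n_r)\leq\varpi(h):=\sup_{n,\ h'\leq h}\frac1{r_0}\int_0^{r_0}\mathbf E|u_n(s+h')-u_n(s)|\dd s .
\]
By (F3), $\varpi(h)\to0$ as $h\to0$.

Let $\varrho_\sigma$ be a spatial mollifier and put $e_{n,\sigma}(r)=\mathbf E|u_n(r)-\varrho_\sigma*u_n(r)|$. This is the expectation of a $2$-Lipschitz function on $L^1(\T^d)$. Hence
\[
e_{n,\sigma}(r)\leq2\varpi(h)+\frac1h\int_r^{r+h}e_{n,\sigma}(s)\dd s .
\]
By (F3), the integral tends to zero as $\sigma\to0$, uniformly in $n$ and in bounded $r$. So $e_{n,\sigma}\to0$ uniformly in $n$ and locally uniformly on $(0,\infty)$. On the other hand, the equation and (F1) give
\[
\mathbf E\big|\varrho_\sigma*\big(u_n(r+h)-u_n(r)\big)\big|\leq C_\sigma\sqrt h .
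\]
Thus $(u_n)$ is locally equicontinuous with values in $L^1(\Omega\times\T^d)$. Together with (F3) this proves the claim for $p=1$. The other exponents follow by interpolation with (F1).
\end{proof}

\begin{lemma}\label{lem:error}
Let $t>0$, let $I\subset\mathcal R$ be compact, and put
\[
\mathcal E_n(h)=\int_{t-h}^t\mathbf E\Big[1_I(u_n)\Big(|\nabla u_n|+\Big(\Phi_n'+\frac{(\Phi_n'')^2}{\Phi_n'}\Big)(u_n)|\nabla u_n|^2\Big)\Big]\dd r .
\]
Then $\lim_{h\to0}\limsup_{n\to\infty}\mathcal E_n(h)=0$.
\end{lemma}
\begin{proof}
It\^o's formula for the $L^2$-norm gives
\[
2\int_{t-h}^t\mathbf E\big[\Phi_n'(u_n)|\nabla u_n|^2\big]\dd r\leq\mathbf E|u_n(t-h)|^2-\mathbf E|u_n(t)|^2+Ch .
\]
By Lemma~\ref{lem:time}, the right-hand side vanishes as $n\to\infty$ and then $h\to0$. In case (P) we have $\Phi_n'\geq c$ and $|\Phi_n''|\leq C$ on $I$ for large $n$. Since $|\nabla u_n|\leq1+|\nabla u_n|^2$, the claim follows.

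In case (C) we have $\Phi_n''=0$, so it remains to show
\begin{equation}\label{eq:bv}
\sup_n\sup_{r\leq t}\mathbf E|\nabla u_n(r)|<\infty .
\end{equation}
For noise that does not depend on $x$ such a bound is proved in~\cite{CDK12}. We include an argument for our setting.

By (F1), both $\Div f(u_n)$ and $\nabla[g(\cdot,u_n)]$ are square integrable. The linear theory of the heat equation yields $u_n\in L^2(\Omega;C([0,t];H^1)\cap L^2(0,t;H^2))$. The components of $P=\nabla u_n$ satisfy
\[
\dd P_i=\big(n^{-1}\Delta P_i-\Div(f'(u_n)P_i)\big)\dd r+\sum_{j\geq1}\partial_i[g_j(\cdot,u_n)]\dd\beta_j .
\]
We apply It\^o's formula to $\int\theta\dd x$, where $\theta=(1+|P|^2)^{1/2}$. The viscous term is non-positive by convexity. The Hessian of $\theta$ is bounded by $\theta^{-1}$, and $|\nabla[g(\cdot,u_n)]|_{\ell^2}\leq C\theta$. So the It\^o correction is at most $C\int\theta\dd x$. The Hessian maps $P$ to $\theta^{-3}P$, and the flux term equals
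\[
-\int f'(u_n)\cdot\nabla(\theta^{-1})\dd x=\int\theta^{-1}f''(u_n)\cdot P\dd x\leq\int|f''(u_n)|\dd x .
\]
Now \eqref{eq:bv} follows from (F1), $u_0\in BV$ and Gronwall's lemma.
\end{proof}

\subsection{Difference quotients}
Fix $t>0$, $k\geq1$ and $\zeta\in C_c^\infty(\mathcal R)$. Put $\eta=\zeta^2$ and $I=\operatorname{supp}\zeta$. We study the $\R^2$-valued fields
\[
V(r)=\big(\ell_h(r)\,\eta(u_n(r)),\ D^\eps_{k,h}u_n(r)\big),\qquad V^*=\big(\eta(u(t)),\ g_k(u(t))\big).
\]
The first component of $V$ serves as a reference density. Concentration of the second component would turn the direction of $V$, and the next two lemmas exclude this.

\begin{lemma}\label{lem:area}
We have $\Ls\,\mathbf E|V(t)|\leq\mathbf E|V^*|$.
\end{lemma}
\begin{proof}
Write $v=u_n$, $\tilde v=u_n\circ T_\eps$ and $V=(z,w)$. Note that $V(t-h)=0$. Set
\[
a=\Phi_n'(v),\qquad\alpha=\int_0^1\Phi_n'\big(v+\vartheta(\tilde v-v)\big)\dd\vartheta,\qquad b=\int_0^1f'\big(v+\vartheta(\tilde v-v)\big)\dd\vartheta,
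\]
and $\mathcal L\varphi=\Div\big(\alpha\nabla\varphi+(\nabla\alpha-b)\varphi\big)$. On $[t-h,t]$ we have
\begin{align*}
\dd w&=\big(\mathcal Lw+h^{-1}g_k(\tilde v)\big)\dd r+\sum_{j\geq1}\eps^{-1}\big(g_j(\tilde v)-g_j(v)\big)\dd\beta_j,\\
\dd z&=\big(\mathcal Lz+\Div q+R+h^{-1}\eta(v)\big)\dd r+\sum_{j\geq1}\ell_h\eta'(v)g_j(v)\dd\beta_j,
\end{align*}
where
\begin{align*}
q&=(a-\alpha)\nabla z-z\nabla\alpha,\\
R&=\Div(bz)-f'(v)\cdot\nabla z+\ell_h\eta''(v)\big(\tfrac12|g(v)|_{\ell^2}^2-a|\nabla v|^2\big).
\end{align*}

For $\kappa\in(0,1)$ let $\Theta=(\kappa^2+|V|^2)^{1/2}$, and let $Q$ be its Hessian with respect to $V$. Then
\[
0\leq Q\leq\Theta^{-1},\qquad Q[V,V]\leq\kappa .
\]
As a function of $(r,v,\tilde v)$, the quantity $\Theta$ is $C^2$ with bounded derivatives in $(v,\tilde v)$. We may thus apply It\^o's formula to $\int\Theta\dd x$. The terms $\mathcal LV$ and $\Div q$ contribute
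\[
-\sum_i\int\alpha\,Q[\partial_iV,\partial_iV]+Q\big[\partial_iV,(\partial_i\alpha-b_i)V+q_ie_1\big]\dd x .
\]
By Young's inequality for the form $Q$, this is at most
\[
\int\frac1{2\alpha}\Big(\kappa|\nabla\alpha-b|^2+\frac{|q|^2}{\Theta}\Big)\dd x .
\]
Since $z=\ell_h\zeta(v)^2\leq\Theta$, we have
\[
\frac{|q|^2}{2\alpha\Theta}\leq S:=\frac{4(a-\alpha)^2\zeta'(v)^2|\nabla v|^2+\eta(v)|\nabla\alpha|^2}{\alpha}.
\]
Moreover, $|\ell_h\eta'(v)g(v)|_{\ell^2}^2\leq Cz$ and $g$ is Lipschitz continuous. So the It\^o correction is bounded by $C(z+w^2)/\Theta\leq C(1+\Theta)$. In the remaining terms we use that the gradient of $\Theta$ with respect to $V$ has length at most one. Gronwall's lemma and $\kappa\to0$ give
\begin{equation}\label{eq:kato}
\mathbf E|V(t)|\leq e^{Ch}\int_{t-h}^t\mathbf E\Big[h^{-1}\big|(\eta(v),g_k(\tilde v))\big|+S+|R|+C\Big]\dd r .
\end{equation}

Now let $\eps\to0$ with $n$ and $h$ fixed. By \eqref{eq:shift} and (F1), $\tilde v\to v$ in $L^2(\Omega\times(0,t);H^1)$ and in every $L^p(\Omega\times(0,t)\times\T^d)$ with $p<\infty$. Consequently, in $L^1$,
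\[
S\to\eta(v)\frac{\Phi_n''(v)^2}{\Phi_n'(v)}|\nabla v|^2,\qquad\Div(bz)-f'(v)\cdot\nabla z\to z\,f''(v)\cdot\nabla v .
\]
The functions $f''$ and $g$ are bounded for $v\in I$. Therefore \eqref{eq:kato} yields
\[
\limsup_{\eps\to0}\mathbf E|V(t)|\leq e^{Ch}\Big(\frac1h\int_{t-h}^t\mathbf E\big|(\eta(u_n),g_k(u_n))\big|\dd r+C\mathcal E_n(h)+Ch\Big).
\]
Lemmas~\ref{lem:time} and~\ref{lem:error} finish the proof.
\end{proof}

\begin{lemma}\label{lem:weak}
Let $s<t$, and let $\Psi=(\Psi_1,\Psi_2)$ be a bounded $\F_s$-measurable random variable in $C^2(\T^d;\R^2)$. Then $\Ls\,\big|\mathbf E[(V(t)-V^*)\cdot\Psi]\big|=0$.
\end{lemma}
\begin{proof}
The first component converges by Lemma~\ref{lem:time}. Let $h<t-s$. Then $\Psi$ is not affected by the shift, and $\Delta_h\beta_k$ is independent of $\F_{t-h}$. By \eqref{eq:ibp} and the equation,
\begin{align*}
\lim_{\eps\to0}\mathbf E\big[\Psi_2D^\eps_{k,h}u_n(t)\big]&=h^{-1}\mathbf E\big[\Delta_h\beta_k\,\Psi_2\big(u_n(t)-u_n(t-h)\big)\big]\\
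&=h^{-1}\int_{t-h}^t\mathbf E\big[\Psi_2\,g_k(u_n)\big]\dd r\\
&\quad+h^{-1}\int_{t-h}^t\mathbf E\big[\Delta_h\beta_k\big(\Phi_n(u_n)\Delta\Psi_2+f(u_n)\cdot\nabla\Psi_2\big)\big]\dd r .
\end{align*}
The last term is $O(\sqrt h)$ uniformly in $n$ by (F1). The other one converges to $\mathbf E[\Psi_2\,g_k(u(t))]$ by Lemma~\ref{lem:time}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pde}}
\begin{proof}[Proof of the assertions for every $t>0$]
We first verify \eqref{eq:crit} for
\[
Y=\T^d,\quad U_n=u_n(t),\quad G_k=g_k(u(t)),\quad\Gamma=\{u(t)\in\mathcal R\}.
\]
Fix $k$ and $\delta$. Let $\Psi^*=V^*/|V^*|$, with $\Psi^*=0$ where $V^*=0$. We choose $\zeta$ and then $\tau>0$ such that
\[
\mathbf P\big(\Gamma\setminus\{\Psi_1^*>2\tau\}\big)\leq\delta/2 .
\]
Let $\delta'\in(0,1)$. We condition $\Psi^*$ on $\F_s$, with $s$ close to $t$, and mollify in space. This gives a field $\Psi$ as in Lemma~\ref{lem:weak} with
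\[
|\Psi|\leq1,\qquad\mathbf E\big[(1+|V^*|)|\Psi-\Psi^*|\big]\leq\delta' .
\]
By Lemmas~\ref{lem:area} and~\ref{lem:weak},
\[
\Ls\,\mathbf E\big[|V(t)|-V(t)\cdot\Psi\big]\leq\mathbf E\big[|V^*|-V^*\cdot\Psi\big]\leq\delta' .
\]
Write $V\wedge\Psi=V_1\Psi_2-V_2\Psi_1$. Since $|\Psi|\leq1$, we have $|V\wedge\Psi|^2\leq2|V|(|V|-V\cdot\Psi)$. The Cauchy--Schwarz inequality yields $\Ls\,\mathbf E|V(t)\wedge\Psi|\leq C\sqrt{\delta'}$. Also $\mathbf E|V^*\wedge\Psi|\leq\delta'$, because $V^*\wedge\Psi^*=0$. The first component of $V(t)-V^*$ tends to zero in $L^1$. Therefore
\[
\Ls\,\mathbf E\big[|\Psi_1|\,|D^\eps_{k,h}u_n(t)-g_k(u(t))|\big]\leq C\sqrt{\delta'},
\]
where $C$ does not depend on $\delta'$. Put $\Gamma'=\{\Psi_1>\tau\}$. Then $\mathbf P(\Gamma\setminus\Gamma')\leq\delta/2+\delta'/\tau$. Hence \eqref{eq:crit} holds if $\delta'$ is small enough.

For $l$ points we take $Y=(\T^d)^l$ and use the sets $\bigcap_i\{(\omega,y_i)\in\Gamma\}$ and $\bigcap_i\{(\omega,y_i)\in\Gamma'\}$. They satisfy \eqref{eq:crit} with $l\delta$ in place of $\delta$. Proposition~\ref{prop:crit} gives (a) and the first assertion of (b).
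\end{proof}

\begin{proof}[Proof of the second assertion of \textup{(b)}]
On $\mathcal S(t,y)$ we have $g(y_i,u(t,y_i))\neq0$ for all $i$. Hence it suffices to show that
\begin{equation}\label{eq:atom}
\int_0^T\mathbf E\big[1_{\{u=0\}}|g(u)|_{\ell^2}^2\big]\dd r=0 .
\end{equation}
Put $\psi(\xi)=|\xi|^{(m-1)/2}\xi$. We use the elementary inequality
\begin{equation}\label{eq:young}
|\xi_1-\xi_0|\,|\Phi(\xi_2)-\Phi(\xi_0)|\leq C\sum_{i=1,2}|\psi(\xi_i)-\psi(\xi_0)|^2,
\end{equation}
cf.~\cite{DE08}. To see it, put $\rho_i=|\xi_i-\xi_0|$. Then $|\Phi(\xi_i)-\Phi(\xi_0)|$ and $|\psi(\xi_i)-\psi(\xi_0)|^2$ are comparable to $(|\xi_0|+\rho_i)^{m-1}\rho_i$ and $(|\xi_0|+\rho_i)^{m-1}\rho_i^2$, respectively. It remains to replace $\rho_1$ and $\rho_2$ by their maximum.

Take $\varphi\in C_c(\R;[0,1])$ with $\varphi(0)=1$. Define $S_\delta$ by $S_\delta''=\varphi(\cdot/\delta)$ and $S_\delta(0)=S_\delta'(0)=0$, so that $0\leq S_\delta(\xi)\leq C\delta|\xi|$. Denote spatial mollification at scale $\sigma$ by a superscript. It\^o's formula for $S_\delta(u^\sigma)$ gives
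\[
\frac12\int_0^T\mathbf E\big[S_\delta''(u^\sigma)|g(u)^\sigma|_{\ell^2}^2\big]\dd r\leq C\delta+\int_0^T\mathbf E\big[S_\delta''(u^\sigma)|\nabla u^\sigma||\nabla\Phi(u)^\sigma|\big]\dd r .
\]
The gradient of the mollifier has mean zero. So \eqref{eq:young} implies
\begin{align*}
|\nabla u^\sigma||\nabla\Phi(u)^\sigma|(x)&\leq C\sigma^{-d-2}\int_{|y|<\sigma}|\psi(u(x+y))-\psi(u(x))|^2\dd y\\
&\leq C\sigma^{-d}\int_{|y|<\sigma}\int_0^1|\nabla\psi(u)|^2(x+\vartheta y)\dd\vartheta\dd y .
\end{align*}
By (F3), the right-hand side converges in $L^1$ to a multiple of $|\nabla\psi(u)|^2$ as $\sigma\to0$. We let $\sigma\to0$ and then $\delta\to0$. The integral in \eqref{eq:atom} is then bounded by $C\int_0^T\mathbf E[1_{\{u=0\}}|\nabla\psi(u)|^2]\dd r$. This vanishes, since the gradient of a Sobolev function is zero almost everywhere on a level set.
\end{proof}

\section{Densities for monotone inclusions}\label{sec:mono}
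In this section $A_n$ is the Yosida approximation with parameter $1/n$, and $X_n$ is the solution with data $(A_n,B,x)$. We denote the law of $X(r)$ by $\mu_r$ and the norm of $L^2(\Omega;H)$ by $\|\cdot\|$. For $a\in H$ and $0\leq s<t\leq T$, It\^o's formula gives
\begin{equation}\label{eq:energy}
2\E\int_s^t\langle A_nX_n,X_n-a\rangle\dd r\leq\|X_n(s)-a\|^2-\|X_n(t)-a\|^2+C(t-s).
\end{equation}
We first consider initial values in
\[
D_{1/2}=\big\{x\in H:\ |J_hx-x|=o(\sqrt h)\text{ as }h\to0\big\}\subset\overline{D(A)} .
\]

\subsection{Temporal regularity of the law}
In general the paths of $X$ are no more regular than a Brownian motion. Their laws do slightly better, and this gain is what we need.

\begin{proposition}\label{prop:half}
Let $x\in D_{1/2}$ and $t>0$. Then $W_2(\mu_{t-h},\mu_t)=o(\sqrt h)$ as $h\to0$. Moreover, for every admissible subspace $F$,
\begin{equation}\label{eq:drift}
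\limsup_{n\to\infty}\E\int_{t-h}^t|P_FA_nX_n|\dd r=o(\sqrt h).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: Blow-up of the operator.} Put $A^hy=\sqrt h\,A(x+\sqrt h\,y)$. Let $\mathcal C$ be the closed convex cone generated by $D(A)-x$. We claim that $A^h$ converges to the subdifferential $N_{\mathcal C}$ of the indicator function of $\mathcal C$.

Fix $y\in H$. Let $p_h=(I+A^h)^{-1}y\in\mathcal C$, and let $p$ be the projection of $y$ onto $\mathcal C$. We have to show that $p_h\to p$. By assumption,
\[
y_h:=(I+A^h)^{-1}0=h^{-1/2}(J_hx-x)\to0 .
\]
Resolvents are non-expansive, so $p_h$ is bounded. Monotonicity gives $\langle y-p_h+y_h,p_h-y_h\rangle\geq0$, and thus
\[
\liminf_{h\to0}\langle y-p_h,p_h\rangle\geq0 .
\]
If $b\in Aa$, then $\sqrt h\,b\in A^h(h^{-1/2}(a-x))$. Hence
\[
\big\langle y-p_h-\sqrt h\,b,\ \sqrt h\,p_h-(a-x)\big\rangle\geq0 .
\]
It follows that $\limsup_{h\to0}\langle y-p_h,q\rangle\leq0$ for $q=a-x$, and then for all $q\in\mathcal C$. Finally,
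\[
|p_h-p|^2=\langle y-p,p_h-p\rangle+\langle y-p_h,p\rangle-\langle y-p_h,p_h\rangle .
\]
The first term is non-positive because $p_h\in\mathcal C$. The claim follows.

\emph{Step 2: Blow-up of the solution.} The process $h^{-1/2}(X(h\,\cdot)-x)$ has the law of the solution $Z^h$ with operator $A^h$, initial value $0$ and coefficients
\[
B_0^h(y)=\sqrt h\,B_0(x+\sqrt h\,y),\qquad B^h_k(y)=B_k(x+\sqrt h\,y),\quad k\geq1 .
\]
Choose $\lambda_h\leq h$ so small that replacing $A^h$ by its Yosida approximation with parameter $\lambda_h$ changes $Z^h(1)$ by at most $h$ in $L^2(\Omega;H)$. These approximations also converge to $N_{\mathcal C}$, and $N_{\mathcal C}$ satisfies \eqref{eq:dense}. By Proposition~\ref{prop:stab}, $Z^h(1)$ converges in $L^2(\Omega;H)$ to some $Z$.

For $L>0$, the measure $\mu_{Lh}$ is the law of $x+\sqrt{Lh}\,Z^{Lh}(1)$. Therefore
\[
\limsup_{h\to0}h^{-1/2}W_2(\mu_{Lh},\mu_{(L+1)h})\leq\big(\sqrt{L+1}-\sqrt L\big)\|Z\| .
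\]

\emph{Step 3: Propagation.} The Markov property and \eqref{eq:lip} give
\[
W_2(\mu_{t-h},\mu_t)\leq e^{Ct}\,W_2(\mu_{Lh},\mu_{(L+1)h})\qquad\text{if }(L+1)h\leq t .
\]
Letting $h\to0$ and then $L\to\infty$ proves the first assertion. By \eqref{eq:simplex} and \eqref{eq:energy}, the left-hand side of \eqref{eq:drift} is at most
\[
C\big(\|X(t-h)-\bar a\|^2-\|X(t)-\bar a\|^2\big)+Ch\leq CW_2(\mu_{t-h},\mu_t)+Ch .\qedhere
\]
\end{proof}

\begin{remark}
Integrability of the drift alone would not suffice. Push a reflected Brownian motion towards the wall with the force $(t-r)^{-\theta}$, where $\frac12<\theta<1$. By the law of the iterated logarithm, it sits on the wall at time $t$ with positive probability. Proposition~\ref{prop:half} shows that the autonomous equation \eqref{eq:incl} cannot generate such a force.
\end{remark}

\subsection{Difference quotients}
\begin{proposition}\label{prop:strong}
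Let $x\in D_{1/2}$, $t>0$ and $k\geq1$. Then
\[
\Ls\,\big\|D^\eps_{k,h}X_n(t)-B_k(X(t))\big\|=0 .
\]
\end{proposition}
\begin{proof}
Put $s=t-h$ and $w=D^\eps_{k,h}X_n$, so that $w(s)=0$. On $[s,t]$, the equation for $X_n\circ T_\eps$ contains the additional drift $\eps h^{-1}B_k(X_n\circ T_\eps)$. It\^o's formula, the monotonicity of $A_n$ and the Lipschitz continuity of $B$ give
\[
\frac{\mathrm d}{\mathrm dr}\|w\|^2\leq C\Big(1+\frac\eps h\Big)\|w\|^2+\frac2h\|B_k(X_n)\|\,\|w\| .
\]
Hence $\|w(t)\|\leq e^{C(h+\eps)}h^{-1}\int_s^t\|B_k(X_n)\|\dd r$, and therefore
\begin{equation}\label{eq:norm}
\Ls\,\|w(t)\|\leq\|B_k(X(t))\| .
\end{equation}

Next we prove weak convergence. Let $F$ be admissible. Let $\Psi$ be a bounded $F$-valued random variable that is $\F_{s_0}$-measurable for some $s_0<t$. Put
\[
K=P_F\int_s^tA_nX_n\dd r,\qquad K^\circ=K-\E[K\,|\,\F_s].
\]
For $h<t-s_0$, formula \eqref{eq:ibp} and the equation yield
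\begin{equation}\label{eq:weak}
\lim_{\eps\to0}\E\langle w(t),\Psi\rangle=\frac1h\int_s^t\E\langle B_k(X_n),\Psi\rangle\dd r-\frac1h\E\big[\Delta_h\beta_k\langle K^\circ,\Psi\rangle\big]+O(\sqrt h).
\end{equation}
The error term comes from $B_0$ and is uniform in $n$. We could replace $K$ by $K^\circ$ because $\Delta_h\beta_k$ is centred and independent of $\F_s$.

We claim that $\|K^\circ\|\leq C\sqrt h$. Let $y$ solve $y'+A_ny=0$ with $y(s)=X_n(s)$. Then $y(t)$ is $\F_s$-measurable. It\^o's formula and monotonicity give $\|X_n(t)-y(t)\|\leq C\sqrt h$. By the equation,
\[
K-P_F\big(X_n(s)-y(t)\big)=P_F\Big(y(t)-X_n(t)+\sum_{j\geq0}\int_s^tB_j(X_n)\dd\beta_j\Big).
\]
Thus $K$ lies within $C\sqrt h$ of an $\F_s$-measurable variable, which proves the claim.

For $L>0$ we split according to whether $|\Delta_h\beta_k|\leq L\sqrt h$, and find
\[
\frac1h\E\big[|\Delta_h\beta_k||K^\circ|\big]\leq\frac{2L}{\sqrt h}\E|K|+C\Big(\E\big[\beta_k(1)^21_{\{|\beta_k(1)|>L\}}\big]\Big)^{1/2}.
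\]
By \eqref{eq:drift}, the first term vanishes as $n\to\infty$ and then $h\to0$. The second term vanishes as $L\to\infty$. Hence \eqref{eq:weak} implies
\[
\Ls\,\big|\E\langle w(t)-B_k(X(t)),\Psi\rangle\big|=0 .
\]
By \eqref{eq:dense}, the variables $\Psi$ considered here are dense in $L^2(\Omega,\F_t;H)$. In view of \eqref{eq:norm} we may therefore take $\Psi=B_k(X(t))$. Expanding $\|w(t)-B_k(X(t))\|^2$ and using \eqref{eq:norm} again completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mono}}
\begin{proof}
\emph{Step 1: $x\in D_{1/2}$.} We apply Proposition~\ref{prop:crit} with $\Gamma=\Gamma'=\Omega\times Y$. For (b) take $Y=\mathcal O^l$ and $U_n=(X_n(t,y_i))_i$. Then \eqref{eq:crit} is immediate from Proposition~\ref{prop:strong}.

For (a) let $Y$ be a point, $U_n=\Xi(X_n(t))$ and $G_k=\Xi'(X(t))B_k(X(t))$. With $w=D^\eps_{k,h}X_n(t)$ we have
\[
D^\eps_{k,h}U_n=\int_0^1\Xi'\big(X_n(t)+\vartheta\eps w\big)w\dd\vartheta .
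\]
Since $\Xi'$ is bounded and continuous, \eqref{eq:crit} follows from Proposition~\ref{prop:strong} and dominated convergence.

As $|J_hx-x|\leq h|b|$ for $b\in Ax$, we have $D(A)\subset D_{1/2}$. This settles the case $x\in D(A)$.

\emph{Step 2: Reduction of the other cases.} In both parts, \eqref{eq:null} says that a certain non-negative function on $H$ has integral zero with respect to $\mu_t$. By the Markov property and Step~1, it suffices to find $s\in(0,t)$ with $X(s)\in D_{1/2}$ almost surely. We pass to a subsequence along which $X_n\to X$ uniformly on $[0,t]$ almost surely.

Let $A=\partial\phi$. If $\phi(y)<\infty$, then $h^{-1}|y-J_hy|^2\leq\phi(y)-\phi(J_hy)$ and $J_hy\to y$. Lower semicontinuity shows that $y\in D_{1/2}$. Let $\phi_n$ be the Moreau envelope with $\phi_n'=A_n$. These functions are continuous, increase to $\phi$, and have a common affine minorant. For $a\in D(A)$ we have $\langle A_ny,y-a\rangle\geq\phi_n(y)-\phi(a)$. So \eqref{eq:energy} and Fatou's lemma give $\E\int_0^t\phi(X)\dd r<\infty$. Thus almost every $s$ has the required property.

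Let $\dim H<\infty$. Then $F=H$ is admissible, and $\E\int_0^t|A_nX_n|\dd r\leq C$ by \eqref{eq:simplex} and \eqref{eq:energy}. By Fatou's lemma, for almost every $(\omega,s)$ the sequence $A_nX_n(s)$ has a convergent subsequence. Along it $J_{1/n}X_n(s)\to X(s)$. The graph of $A$ is closed, and hence $X(s)\in D(A)$.
\end{proof}

\appendix
\section{Convergence of the approximations}\label{app}
We prove Proposition~\ref{prop:stab}. The pathwise estimates in Step~2 are those of the multivalued Skorokhod problem~\cite{Cep98,Ras96}, applied to finite-dimensional noise. We use the following deterministic result~\cite[Th\'eor\`eme~3.16]{Bre73}. If $A_n$ converges to $A$, $x_n\to x\in\overline{D(A)}$ and $f_n\to f$ in $L^1(0,T;H)$, then the solutions of $y'+A_ny=f_n$, $y(0)=x_n$, converge uniformly to the weak solution of $y'+Ay\ni f$, $y(0)=x$. The latter takes values in $\overline{D(A)}$.

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
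\emph{Step 1: Reduction.} For a continuous path $M$ with $M(0)=0$, let $S_n(M)$ be the solution of $y=x_n-\int_0^\cdot A_ny\dd r+M$. Let $M=\sum_{k\geq0}\int m_k\dd\beta_k$, and let $M'$ be another process of this form. It\^o's formula, monotonicity and the Burkholder--Davis--Gundy inequality give
\begin{equation}\label{eq:ito}
\E\sup_{[0,r]}|S_n(M)-S_n(M')|^2\leq C\,\E\int_0^r\sum_{k\geq0}|m_k-m_k'|^2\dd s,\qquad r\leq T .
\end{equation}
We claim that $S_n(M)$ converges in $L^2(\Omega;C([0,T];H))$ whenever the integrands are square integrable. By \eqref{eq:ito} and \eqref{eq:dense}, we may assume that $\sum_k|m_k|^2$ is bounded and that all $m_k$ take values in an admissible subspace $F$. By \eqref{eq:ito} again, we may consider $S_n(P_nM)$, with $P_n$ from Lemma~\ref{lem:simplex}. It\^o's formula and \eqref{eq:simplex} bound this sequence in $L^4(\Omega;C([0,T];H))$. So it is enough to prove pathwise convergence.

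\emph{Step 2: Pathwise convergence.} Fix $\omega$. Let $M^\pi$ be the piecewise linear interpolation of $M$ on a uniform grid $\pi$. The paths $P_nM$ and $P_nM^\pi$ form an equicontinuous family. Hence there is one partition of $[0,T]$ on whose intervals all of them oscillate by at most $c/2$, with $c$ from \eqref{eq:simplex}. Let $\tilde M$ be one of these paths and $y=S_n(\tilde M)$. On such an interval $[r_0,r_1]$, the function $z=y-\bar a_n-\tilde M+\tilde M(r_0)$ satisfies
\[
\tfrac12(|z|^2)'=-\langle A_ny,y-\bar a_n\rangle+\langle P_nA_ny,\tilde M-\tilde M(r_0)\rangle\leq-\tfrac c2|P_nA_ny|+C(1+|z|).
\]
Applying Gronwall's lemma on each interval, we obtain $\int_0^T|P_nA_ny|\dd r\leq C(\omega)$, uniformly in $\pi$ and in large $n$.

Now let $y=S_n(P_nM)$, $y^\pi=S_n(P_nM^\pi)$ and $e=y-y^\pi-P_n(M-M^\pi)$. By monotonicity,
\[
\tfrac12(|e|^2)'\leq\langle A_ny-A_ny^\pi,P_n(M-M^\pi)\rangle .
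\]
It follows that $\sup|e|^2\leq4C(\omega)\sup|M-M^\pi|$. Thus $y^\pi-y\to0$ uniformly in time and in large $n$ as the mesh tends to zero. For fixed $\pi$, the paths $y^\pi$ converge as $n\to\infty$ by the deterministic result. Consequently $S_n(P_nM)$ converges uniformly. The limit $S(M)$ depends only on $A$, $x$ and $M$, and takes values in $\overline{D(A)}$.

\emph{Step 3: Multiplicative noise.} The map $S$ inherits \eqref{eq:ito}. Picard iteration gives a unique adapted process $X$ with $X=S(M)$ and $M=\sum_k\int B_k(X)\dd\beta_k$. By \eqref{eq:ito},
\[
\E\sup_{[0,r]}|X_n-X|^2\leq2\E\sup_{[0,T]}|S_n(M)-S(M)|^2+C\,\E\int_0^r|B^n(X_n)-B(X)|_{\ell^2(H)}^2\dd s .
\]
Dominated convergence and Gronwall's lemma show that $X_n\to X$.

\emph{Step 4: Identification.} Steps 1 and 2 use only It\^o's formula and the monotonicity inequalities, between two solutions and against points of the graph of $A$. These also hold for C\'epa's solutions. They hold as well for the variational solutions associated with a hemicontinuous, monotone, coercive and bounded operator $\mathcal V\to\mathcal V^*$, where $\mathcal V\subset H\subset\mathcal V^*$ is a Gelfand triple and $A$ is the part of the operator in $H$. For piecewise linear $M$, both notions agree with the weak solution of~\cite{Bre73}. Hence the corresponding solution maps equal $S$, and the fixed points agree.
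\end{proof}

\end{document}
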